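\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\newword}[1]{\textbf{\textsf{#1}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\ES}{\mathrm{ES}}
\newcommand{\MG}{\mathrm{MG}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\mm}{\mathsf{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
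\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Boij--S\"oderberg duality fails for Grassmannians]{Boij--S\"oderberg duality fails for Grassmannians:\\ The case of rectangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that cones of multigraded Betti tables of finite length modules occur as faces of the cone of $\GL_k$-equivariant Betti tables of Cohen--Macaulay modules supported on the rank-deficient $k\times n$ matrices. For $k\ge77$ and $n\ge k+3$, we obtain a table that pairs nonnegatively with every coherent sheaf on $\Gr(k,\CC^n)$, although none of its multiples is a Betti table. This disproves the duality proposed by Ford, Levinson and Sam. We also show that, for large $k$, the cone has a finite-dimensional face whose closure is not semialgebraic, and that membership is undecidable when $k$ is part of the input. The proof uses Young's seminormal form and Yang's $R$-matrix to convert equivariant resolutions into multigraded ones and back.
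\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ordinary, equivariant and multigraded Boij--S\"oderberg theory}
Up to positive rational multiple, the Betti tables of finite length graded modules over a polynomial ring are completely understood. They form a cone which is rational polyhedral once the degrees are bounded. Its extremal rays come from pure resolutions, and its facets come from pairing with cohomology tables of vector bundles on projective space \cite{BS,EFW,ES,EE}. The last statement is known as \newword{Boij--S\"oderberg duality}.

Ford, Levinson and Sam \cite{FLS} proposed an extension to the Grassmannian $\Gr(k,\CC^n)$. Graded modules are replaced by $\GL_k$-equivariant modules over the coordinate ring of $k\times n$ matrices, and the Betti table records the irreducible representations in each syzygy module. The Cohen--Macaulay modules supported on the rank-deficient matrices span a cone $\BS_{k,n}$, and sheaves on the Grassmannian span a cone $\ES_{k,n}$ of cohomology tables. The case $k=1$ is the ordinary theory. The stated goal of \cite{FLS} is to describe these cones, and the stated hope is that they are dual.

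That paper describes $\BS_{k,k}$, which is again polyhedral in bounded degrees. Ford and Levinson \cite{FL} then found the equivariant Herzog--K\"uhl equations, constructed the nonnegative pairing between $\BS_{k,n}$ and $\ES_{k,n}$, and gave families of extremal rays of $\BS_{2,3}$. To our knowledge, duality and polyhedrality have remained open for all $2\le k<n$. We show that both fail in general.

\begin{theorem}\label{thm:duality}
Let $k\ge77$ and $n\ge k+3$. There is a table $\beta^*$ with nonnegative rational entries that pairs nonnegatively with every coherent sheaf on $\Gr(k,\CC^n)$, but does not lie in $\BS_{k,n}$.

In fact, $\beta^*$ is a limit of elements of $\BS_{k,n}$ supported on one finite set of partitions. So $\BS_{k,n}$ is not cut out by any family of non-strict linear inequalities, and it is not finitely generated in bounded degrees.
\end{theorem}

The source of this behavior is a structure theorem which holds for all $2\le k<n$. For a vector $m=(m_1,\dots,m_e)$ of positive integers, let $\MG(m)$ be the cone of Betti tables of finite length $\ZZ^e$-graded modules over $\CC[t_1,\dots,t_e]$ whose resolutions have degrees between $0$ and $m$.

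\begin{theorem}\label{thm:faces}
If $n>k$, $e\le n-k+1$ and $m_1+\dots+m_e<k$, then $\MG(m)$ is linearly isomorphic to a face of $\BS_{k,n}$.
\end{theorem}

Theorem~\ref{thm:face-precise} gives the face and the isomorphism explicitly. Thus the Grassmannian theory contains the multigraded theory studied by Boij and Fl{\o}ystad \cite{Flo,BF}. With four variables, the latter is rich enough to encode arbitrary subspace arrangements.

To state this, let $\Gamma_N$ be the positive rational span of the functions $J\mapsto\dim\sum_{i\in J}U_i$, where $U_1,\dots,U_N$ are subspaces of a finite-dimensional complex vector space. For a finite set $\Omega$ of partitions, let $\BS_{k,n}(\Omega)$ be the face of $\BS_{k,n}$ consisting of the tables supported on $\Omega$. A bar denotes closure in the ambient finite-dimensional real vector space.

\begin{theorem}\label{thm:universal}
Let $N\ge2$, $k\ge4(N+2^N)$ and $n\ge k+3$. One can compute a finite set $\Omega$ and an injective linear map $\Xi$ such that
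\[
\Xi^{-1}\big(\BS_{k,n}(\Omega)\big)=\Gamma_N,\qquad \Xi^{-1}\big(\overline{\BS_{k,n}(\Omega)}\big)=\overline{\Gamma_N}.
\]
In particular:
\begin{enumerate}
\item For $k\ge2^{23}$ and $n\ge k+3$, there is a finite $\Omega$ for which $\overline{\BS_{k,n}(\Omega)}$ is not semialgebraic, and hence not polyhedral.
\item For each $d\ge3$, no algorithm decides, given $k$ and a rational table, whether the table lies in $\BS_{k,k+d}$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) combine the first assertion with theorems of Sun \cite{Sun} and K\"uhne--Yashfe \cite{KY} on $\Gamma_N$. Theorem~\ref{thm:duality} does not use those results. Its final step is a variant of the Weyl matroid of K\"uhne--Pendavingh--Yashfe \cite{KPY}.

We have not tried to optimize the constants. We do not decide duality for $2\le k\le76$ or for $n\in\{k+1,k+2\}$, and we do not determine whether the pairing cuts out the \emph{closure} of the cone.

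\subsection{Structure of the paper}
Section~\ref{sec:setup} fixes notation and recalls the results we use. In Section~\ref{sec:cone} we state the precise form of Theorem~\ref{thm:faces} and deduce the other two theorems from it. Section~\ref{sec:construct} proves it by constructing resolutions in both directions.

\section{Setup}\label{sec:setup}

Let $V$ and $W$ be complex vector spaces of dimensions $k<n$. We put
\[
Z=W^*,\qquad R=\Sym(V\otimes Z),\qquad c=n-k+1,\qquad D=\{0,1,\dots,n\}.
\]
The rank-deficient locus in $\Hom(V,W)$ is irreducible of codimension $c\ge2$. All representations are algebraic, and all cones of tables are positive \emph{rational} spans. Because of direct sums, a table lies in such a cone exactly when some positive integer multiple of it is realized.

\subsection{Background}
We record a partition $\lambda$ with at most $k$ parts by the $k$-element set $X=\{\lambda_i+k-i\}$, and use $\lambda$ and $X$ interchangeably. If $X\subseteq D$, the $c$ elements of $D\setminus X$ are its \newword{holes}. The box in row $i$ and column $j$ has \newword{position} $j-i+k-1$. Removing a box in position $u$ replaces $u+1\in X$ by $u$, so it moves a hole from $u$ to $u+1$.

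Write $P_X=P_\lambda=\SS_\lambda(V)\otimes R$, and let $\Hom$ denote equivariant $R$-linear maps. The Cauchy identity and the Littlewood--Richardson rule give
\begin{equation}\label{eqn:hom}
\Hom(P_\mu,P_\lambda)\cong\SS_{\mu/\lambda}(Z),
\end{equation}
which vanishes unless $\lambda\subseteq\mu$.

Let $0\to\cS\to W\to\cQ\to0$ be the tautological sequence on $\Gr=\Gr(k,W)$. The module $P_\lambda$ descends to the bundle $\SS_\lambda(\cS)$, and we use the same letter for both. Since $c\ge2$, the modules and the bundles have the same morphisms.

A \newword{test} is a subset $T=\{t_1>\dots>t_{c-1}\}$ of $D$. Its bundle is $\cE_T=\SS_\nu(\cQ)$, where $\nu_j=t_j-n+j$. A complex $F$ \newword{passes} the test if $\cE_T\otimes F$ has no hypercohomology.

\begin{theorem}[Borel--Weil--Bott {\cite[\S4.1]{Wey}}; Kapranov \cite{Kap}]\label{thm:bott}
Let $X\subseteq D$ have $k$ elements and let $T$ be a test.
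\begin{enumerate}
\item If $X\cap T\ne\varnothing$, then $\cE_T\otimes P_X$ has no cohomology.
\item Otherwise $D\setminus(X\cup T)=\{h\}$ for some $h$. The only cohomology of $\cE_T\otimes P_X$ is $\Lambda^hZ\otimes\det W$, in degree $\#\{(t,x)\in T\times X:t<x\}$.
\item A bounded complex of coherent sheaves on $\Gr$ that passes every test is exact.
\end{enumerate}
\end{theorem}

Part (3) holds because the bundles $\cE_T^*$ with $n\notin T$ form Kapranov's full exceptional collection.

\subsection{Equivariant modules and Betti tables}
The \newword{equivariant Betti number} $\beta_{p,\lambda}(M)$ is the multiplicity of $P_\lambda$ in the $p$-th term of the minimal equivariant free resolution of $M$. The cone $\BS_{k,n}$ is spanned by the tables of finitely generated equivariant Cohen--Macaulay modules whose support is the rank-deficient locus.

We will use the acyclicity lemma \cite{PS} in the following form. If a complex $F_0\leftarrow\dots\leftarrow F_r$ of finite free modules over a polynomial ring has homology supported in codimension at least $r$, then it is a resolution.

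\begin{lemma}\label{lem:cm}
A nonzero minimal complex $F_0\leftarrow\dots\leftarrow F_c$ of equivariant free modules resolves one of the modules above if and only if it passes every test.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:bott}(3), it passes every test exactly when its homology is supported in the rank-deficient locus. In that case it resolves a nonzero module of projective dimension at most $c$ and codimension at least $c$. Such a module is Cohen--Macaulay of codimension $c$, so its support is the whole locus.
\end{proof}

\subsection{Multigraded modules and Betti tables}
Give $A=\CC[t_1,\dots,t_e]$ its $\ZZ^e$-grading. The Betti numbers of a graded $A$-module are written $b_{p,\alpha}$. The cone $\MG(m)$ is spanned by the tables of finite length modules with $b_{p,\alpha}=0$ unless $0\le\alpha\le m$.

Let $C$ be a complex of graded free $A$-modules, and let $\ell\subseteq\ZZ^e$ be a line parallel to a coordinate axis. Keep only the generators with degrees on $\ell$, and set the variables equal to $1$. This gives a complex of vector spaces $C|_\ell$.

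\begin{lemma}\label{lem:lines}
A complex $C_0\leftarrow\dots\leftarrow C_e$ of finite graded free $A$-modules resolves a finite length module if and only if every $C|_\ell$ is exact.
\end{lemma}

\begin{proof}
The fiber of $C$ at the $i$-th standard basis vector of $\CC^e$ is the sum of the $C|_\ell$ over the lines in direction $i$. The support of the homology is a union of coordinate subspaces. It is therefore contained in the origin exactly when it misses these $e$ points. Now apply the acyclicity lemma.
\end{proof}

\subsection{The numerical pairing}\label{ss:pairing}
The cohomology table of a coherent sheaf $\cE$ on $\Gr$ has entries $\gamma_{q,\lambda}=\dim\rH^q(\cE\otimes\SS_\lambda(\cS))$. These tables span $\ES_{k,n}$. Ford and Levinson define
\[
\widetilde\Phi(\beta,\gamma)_{i,\lambda}=\sum_{p-q=i}\beta_{p,\lambda}\gamma_{q,\lambda}.
\]
They prove that $\widetilde\Phi$ maps $\BS_{k,n}\times\ES_{k,n}$ into the derived cone $\widetilde{\BS}{}^D_{k,k}$ for square matrices, and that this cone is cut out by non-strict linear inequalities \cite[Theorems 1.8 and 1.13]{FL}.

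We say that $\beta$ \newword{pairs nonnegatively} with $\cE$ if $\widetilde\Phi(\beta,\gamma(\cE))\in\widetilde{\BS}{}^D_{k,k}$. Duality asserts that a nonnegative table in homological degrees $0,\dots,c$ which pairs nonnegatively with every sheaf lies in $\BS_{k,n}$.

\section{The Boij--S\"oderberg cone on rectangular matrices}\label{sec:cone}

\subsection{Multigraded faces}\label{ss:faces}
Fix $1\le e\le c$ and $m\in\ZZ_{>0}^e$ with $|m|=m_1+\dots+m_e<k$. Put $s=c-e$. Cut $D$ into consecutive intervals $D_0<D_1<\dots<D_e<D_\infty$ of sizes
\[
|D_0|=s+1,\qquad |D_i|=m_i+1\quad(1\le i\le e),\qquad |D_\infty|=k-1-|m|.
\]
For $0\le\alpha\le m$, let $H(\alpha)$ be the set of the $e$ numbers $\max D_i-\alpha_i$, and put
\[
w(\alpha)=\prod_{h\in H(\alpha)}\binom nh .
\]
For $0\le x\le s$, define the $k$-element set
\[
X(x,\alpha)=\{x\}\cup\big(D\setminus(D_0\cup H(\alpha))\big).
\]
It has one element in $D_0$ and one hole in each of $D_1,\dots,D_e$. Let $\Omega$ be the set of all $X(x,\alpha)$.

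The skew shape $X(s,m)/X(0,0)$ consists of one row of length $s$ and $e$ columns of lengths $m_1,\dots,m_e$. Boxes in different pieces have positions differing by at least $2$. So $\Omega$ is an interval in Young's lattice, ordered as the product of chains with coordinates $(x,\alpha)$.

\begin{theorem}\label{thm:face-precise}
Define an injective linear map $\iota$ on tables by
\[
\iota(b)_{p+x,\,X(x,\alpha)}=\binom nx\frac{b_{p,\alpha}}{w(\alpha)}\qquad(0\le p\le e,\ 0\le x\le s,\ 0\le\alpha\le m),
\]
with all other entries zero. Then $\iota(\MG(m))=\BS_{k,n}(\Omega)$.
\end{theorem}

This implies Theorem~\ref{thm:faces}. We prove it in Section~\ref{sec:construct}, and assume it for the rest of this section.

\begin{example}
Take $k=2$, $n=3$, $e=1$ and $m=(1)$. Then $\MG(m)$ is the ray of the residue field of $\CC[t]$. Its image is the ray of a resolution of the shape
\[
P_{(1)}^{3}\longleftarrow P_{(1,1)}^{9}\oplus P_{(2)}\longleftarrow P_{(2,1)}^{3}\longleftarrow0.\qedhere
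\]
\end{example}

\begin{remark}
Since $\BS_{k,n}(\Omega)$ is a face, every extremal ray of $\MG(m)$ gives an extremal ray of $\BS_{k,n}$. For $e=2$, this applies to the families of rays found in \cite{BF}.
\end{remark}

\subsection{Configurations of subspaces}
Fix $a,a'\ge2$. A \newword{configuration} is a finite-dimensional vector space $U$ with subspaces $U_1,\dots,U_a$ and quotients $U^1,\dots,U^{a'}$. We set $U_0=U^0=U$. Its \newword{rank matrix} is
\[
r_{ij}=\rank(U_i\to U^j)\qquad(0\le i\le a,\ 0\le j\le a').
\]
Let $\Conf_{a,a'}$ be the cone spanned by the rank matrices.

\begin{proposition}\label{prop:conf}
Let $m=(2a-1,2a-1,2a'-1,2a'-1)$. There is a computable injective linear map $\Theta$, with integer coefficients, such that
\[
\Theta^{-1}(\MG(m))=\Conf_{a,a'},\qquad\Theta^{-1}\big(\overline{\MG(m)}\big)=\overline{\Conf_{a,a'}}.
\]
\end{proposition}

The module below is the image of a map from a free module to an injective one, in the manner of Miller's fringe presentations \cite{Mil}.

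\begin{proof}
Write degrees as pairs $(\alpha,\delta)$, with $\alpha\in[0,2a-2]^2$ and $\delta\in[0,2a'-2]^2$. Mark the points
\begin{align*}
\alpha(0)&=(2a-2,2a-2),&\alpha(i)&=(2i-2,2a-2i)\quad(1\le i\le a),\\
\delta(0)&=(0,0),&\delta(j)&=(2j-2,2a'-2j)\quad(1\le j\le a').
\end{align*}

\emph{From configurations to modules.} Let $U_\alpha$ be $U_i$ if $\alpha=\alpha(i)$, be $U$ if $\alpha_1+\alpha_2>2a-2$, and be $0$ otherwise. Let $U^\delta$ be $U^j$ if $\delta=\delta(j)$, be $U$ if $\delta_1+\delta_2<2a'-2$, and be $0$ otherwise. Define
\[
M_{(\alpha,\delta)}=\im(U_\alpha\to U^\delta),
\]
and set $M=0$ outside the given range of degrees. The inclusions among the $U_\alpha$ give the action of $t_1,t_2$, and the surjections among the $U^\delta$ give the action of $t_3,t_4$. This is a finite length module with Betti degrees between $0$ and $m$.

The Betti numbers in a given degree are computed by the Koszul complex on a unit cube. A unit square contains at most one $\alpha(i)$ with $i\ge1$, and at most one $\delta(j)$ with $j\ge1$. So this Koszul complex is an additive functor of a single diagram $U_i\hookrightarrow U\twoheadrightarrow U^j$. Such a diagram is a direct sum of the four diagrams with $\dim U=1$, with multiplicities
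\[
r_{ij},\qquad r_{i0}-r_{ij},\qquad r_{0j}-r_{ij},\qquad r_{00}-r_{i0}-r_{0j}+r_{ij}.
\]
Hence the Betti table of $M$ is $\Theta(r)$, for a computable integer linear map $\Theta$. This proves both inclusions $\supseteq$.

\emph{From modules to configurations.} For a module $M$ with table $b\in\MG(m)$, put $\chi(b)_{ij}=\dim M_{(\alpha(i),\delta(j))}$. Let $\eta(b)$ be the number of minimal generators in degrees with $\delta\ne\delta(0)$, plus the dimension of the socle in degrees with $\alpha\ne\alpha(0)$. Both $\chi$ and $\eta$ are linear functions of $b$; the socle is read from $b_4$.

The modules constructed above satisfy
\begin{equation}\label{eqn:retract}
\chi(\Theta(r))=r,\qquad\eta(\Theta(r))=0.
\end{equation}
The rank matrices with $\dim U=1$ span the space of all matrices, so \eqref{eqn:retract} holds for every $r$. In particular $\Theta$ is injective.

Now let $M$ be any module with table $b\in\MG(m)$. It vanishes outside our range of degrees. A cyclic graded module has dimension at most $1$ in each degree, so the cokernel of $M_{(\alpha,\delta(0))}\to M_{(\alpha,\delta)}$ has dimension at most $\eta(b)$. Dually, the kernel of $M_{(\alpha,\delta)}\to M_{(\alpha(0),\delta)}$ has dimension at most $\eta(b)$. Put
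\[
U=M_{(\alpha(0),\delta(0))},\qquad U_i=\im\big(M_{(\alpha(i),\delta(0))}\to U\big),\qquad U^j=\im\big(U\to M_{(\alpha(0),\delta(j))}\big).
\]
The rank of $U_i\to U^j$ is the rank of the composite
\[
M_{(\alpha(i),\delta(0))}\to M_{(\alpha(i),\delta(j))}\to M_{(\alpha(0),\delta(j))},
\]
so it differs from $\chi(b)_{ij}$ by at most $2\eta(b)$.

Thus, for every $b\in\MG(m)$, some element of $\Conf_{a,a'}$ lies entrywise within $2\eta(b)$ of $\chi(b)$. Together with \eqref{eqn:retract}, this gives both inclusions $\subseteq$.
\end{proof}

For this $m$ we have $|m|=4(a+a')-4$. So Theorem~\ref{thm:face-precise} applies with $e=4$ whenever
\begin{equation}\label{eqn:range}
k>4(a+a')-4\qquad\text{and}\qquad n\ge k+3.
\end{equation}

\subsection{A table that is only a limit}
The operators $f=t$ and $g=(t^2-t)\frac{d}{dt}$ on $\CC[t]$ satisfy
\[
fg-gf=f-f^2.
\]
We encode this relation by ten points and ten lines, with coordinates in the ring that $f$ and $g$ generate.

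The points are the columns $\infty_x=(1,0,0)^{\mathsf T}$, $\infty_y=(0,1,0)^{\mathsf T}$ and $o=(0,0,1)^{\mathsf T}$, together with the columns $(x,y,1)^{\mathsf T}$ for the seven pairs
\[
(0,f),\quad(1,f),\quad(f,f),\quad(1,g),\quad(g,g),\quad(g,fg),\quad(f,fg).
\]
The lines are
\begin{gather*}
x=0,\quad x=1,\quad x=f,\quad x=g,\qquad y=f,\quad y=g,\quad y=fg,\\
y=x,\qquad y=fx,\qquad y=(g-f)x+f.
\end{gather*}
Here $x=\kappa$ stands for the row $(1,0,-\kappa)$, and $y=\mu x+\kappa$ stands for the row $(\mu,-1,\kappa)$. The last line passes through $(0,f)$, $(1,g)$ and, by the relation, $(f,fg)$.

Let $\phi_{ij}$ be the product of the $j$-th row and the $i$-th column. Define $r^*_{00}=3$ and $r^*_{i0}=r^*_{0j}=1$ for $i,j\ge1$. For $i,j\ge1$, let $r^*_{ij}$ be $0$ if $\phi_{ij}=0$, and $1$ otherwise.

\begin{proposition}\label{prop:weyl}
The matrix $r^*$ lies in $\overline{\Conf_{10,10}}$ but not in $\Conf_{10,10}$.
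\end{proposition}

\begin{proof}
Both operators act on $\CC[t]/(t^\nu)$. The columns and rows therefore define a configuration in $U=(\CC[t]/(t^\nu))^3$ with $\dim U_i=\dim U^j=\nu$.

A nonzero $\phi_{ij}$ has the form $\sum_{d\ge d_0}t^dp_d(t\frac d{dt})$, where $d_0\ge0$ and the $p_d$ are polynomials with $p_{d_0}\ne0$. It sends $t^l$ to $p_{d_0}(l)t^{l+d_0}$ plus higher terms, so its rank is at least $\nu-d_0-\deg p_{d_0}$. The rank matrices divided by $\nu$ thus converge to $r^*$.

Suppose now that some configuration has rank matrix $\nu r^*$, with $\nu\ge1$. Call the $U_i$ points, and call the kernels of the maps $U\to U^j$ lines. A point is contained in a line when $r^*_{ij}=0$, and is complementary to it otherwise.

The line $x=1$ contains $\infty_y$ and is complementary to $o$. The line $x=0$ contains both of these points and is complementary to $\infty_x$. Hence $U=\infty_x\oplus\infty_y\oplus o$, and we write its elements as $(x,y,z)$. The line $x=1$ is the graph of an isomorphism $o\to\infty_x$, extended along $\infty_y$. Similarly, the line $y=x$ gives an isomorphism $\infty_x\to\infty_y$. Use these to identify the three summands with $\CC^\nu$.

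The incidences with $\infty_x$, $\infty_y$ and $o$ now show that the ten lines have equations
\begin{gather*}
x=0,\quad x=z,\quad x=F'z,\quad x=G'z,\qquad y=Fz,\quad y=Gz,\quad y=Kz,\\
y=x,\qquad y=Sx,\qquad y=S'x+S''z,
\end{gather*}
for some $\nu\times\nu$ matrices. Each of the other seven points is the intersection of one of the first four lines with one of the next three.

The points $(f,f)$ and $(g,g)$ lie on $y=x$, so $F'=F$ and $G'=G$. The points $(1,f)$ and $(g,fg)$ lie on the ninth line, so $S=F$ and $K=FG$. The three points on the last line give $S''=F$, $S'=G-F$ and
\[
FG=(G-F)F+F.
\]
Finally, $(f,f)$ is complementary to $x=0$ and to $x=1$, so $F-F^2$ is invertible. The commutator of $F$ and $(F-F^2)^{-1}G$ is then the identity matrix. Taking traces gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
Condition \eqref{eqn:range} holds with $a=a'=10$. Put $\beta^*=\iota\Theta(r^*)$. By Theorem~\ref{thm:face-precise} and Propositions~\ref{prop:conf} and \ref{prop:weyl}, this rational table lies in $\overline{\BS_{k,n}(\Omega)}$ but not in $\BS_{k,n}$.

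Every non-strict linear inequality that holds on $\BS_{k,n}$ also holds at $\beta^*$. This includes nonnegativity of the entries and, by \S\ref{ss:pairing}, all inequalities that come from pairing with a sheaf. Finally, a finitely generated rational cone contains the rational points of its closure, so $\BS_{k,n}(\Omega)$ is not finitely generated.
\end{proof}

\subsection{Linear rank cones}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Take $a=N$ and $a'=2^N$, and index the quotients by the subsets $J$ of $[N]=\{1,\dots,N\}$. For a function $\rho$ on these subsets with $\rho(\varnothing)=0$, define a matrix $r(\rho)$ by
\[
r_{00}=\rho([N]),\quad r_{i0}=\rho(\{i\}),\quad r_{0J}=\rho([N])-\rho(J),\quad r_{iJ}=\rho(J\cup\{i\})-\rho(J).
\]
The map $\rho\mapsto r(\rho)$ is linear and injective. Write $U_J=\sum_{i\in J}U_i$. If $\rho$ is the rank function of an arrangement, then $r(\rho)$ is the rank matrix of $U=U_{[N]}$ with the quotients $U^J=U/U_J$.

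Conversely, suppose that a configuration has rank matrix entrywise within $\varepsilon\ge0$ of $r(\rho)$. Let $K_J=\ker(U\to U^J)$. Then $\dim K_J\le\rho(J)+2\varepsilon$. Since $r(\rho)_{iJ}=0$ for $i\in J$, the image of $U_J$ in $U^J$ has dimension at most $N\varepsilon$. Therefore
\[
\dim U_J\le\rho(J)+(N+2)\varepsilon.
\]
Working modulo $K_J$ also gives
\[
\dim U_{J\cup\{i\}}-\dim U_J\ge\rho(J\cup\{i\})-\rho(J)-(N+1)\varepsilon.
\]
Summing along a chain of subsets yields $\dim U_J\ge\rho(J)-N(N+1)\varepsilon$.

These bounds are homogeneous. So $r(\rho)\in\Conf_{a,a'}$ if and only if $\rho\in\Gamma_N$, and the same holds for the closures. Condition \eqref{eqn:range} is satisfied, and we may take $\Xi(\rho)=\iota\Theta(r(\rho))$.

For (1), Sun proves that $\overline{\Gamma_{20}}$ is not semialgebraic \cite[Corollary 3]{Sun}. Linear preimages of semialgebraic sets are semialgebraic, and $4(20+2^{20})\le2^{23}$.

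For (2), K\"uhne and Yashfe prove that no algorithm decides whether some positive multiple of the rank function of a given matroid is the rank function of a complex subspace arrangement \cite{KY}. This is membership in $\Gamma_N$, which $\Xi$ reduces to membership in $\BS_{k,k+d}$ with $k=4(N+2^N)$.
\end{proof}

\section{Constructing Resolutions}\label{sec:construct}

We now prove Theorem~\ref{thm:face-precise}, keeping the notation of \S\ref{ss:faces}.

\subsection{Informal summary of the argument}
Moving the $i$-th hole should correspond to multiplying by $t_i$. This works well along one line of $\Omega$: a single test sees exactly the terms on that line and turns them into vector spaces, just as in Lemma~\ref{lem:lines}.

The difficulty is that maps in different directions do not commute. They satisfy an exchange relation given by Yang's $R$-matrix. We construct operators on tensor products of exterior powers that satisfy the same relation.

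We use these operators twice. With one tensor factor for each hole in $H(\alpha)$, they turn an equivariant complex into a multigraded one. With one tensor factor for each element of $X$, they serve as multiplicity spaces which cancel the failure of commutativity. A multigraded complex can then be lifted to an equivariant one. Along a single chain, this second use resembles the construction in \cite[\S4]{FLS}. The new point is that all the chains commute with one another.

\subsection{Maps between equivariant free modules}

\begin{lemma}\label{lem:relations}
For each partition $\lambda$ and each removable box, in position $u$, there is a $\GL(W)$-equivariant isomorphism $\xi_u\colon Z\to\Hom(P_\lambda,P_{\lambda-u})$. Every map $P_\mu\to P_\lambda$ with $\mu\ne\lambda$ is a sum of composites of these maps. For $y,z\in Z$, the following relations hold.
\begin{enumerate}
\item If the boxes $u\ne v$ are both removable and $d=v-u$, then
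\begin{equation}\label{eqn:R1}
(d-1)\,\xi_u(y)\xi_v(z)=d\,\xi_v(z)\xi_u(y)+\xi_v(y)\xi_u(z).
\end{equation}
\item If box $u$ and then box $u+1$ can be removed, then
\begin{equation}\label{eqn:R2}
\xi_{u+1}(y)\xi_u(z)=-\xi_{u+1}(z)\xi_u(y).
\end{equation}
\end{enumerate}
These are defining relations for the linear category whose objects are the $P_{X(0,\alpha)}$.
\end{lemma}

\begin{proof}
We use Young's seminormal form, normalized as in \cite{Ram}. The Specht module $S^\lambda$ has a basis $v_{\mathsf t}$ indexed by standard tableaux. The transposition $s_i=(i,i+1)$ acts by
\[
s_iv_{\mathsf t}=\tfrac1\delta v_{\mathsf t}+\big(1+\tfrac1\delta\big)v_{s_i\mathsf t},
\]
where $\delta$ is the position of $i+1$ minus the position of $i$, and nonstandard tableaux are zero.

Let $r=|\lambda|$. Placing $r$ in box $u$ gives an $S_{r-1}$-equivariant inclusion $j_u\colon S^{\lambda-u}\to S^\lambda$. Identify $P_\lambda$ with $\Hom_{S_r}(S^\lambda,V^{\otimes r}\otimes R)$. Let
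\[
\kappa_z\colon V^{\otimes r}\otimes R\to V^{\otimes(r-1)}\otimes R
\]
remove the last tensor factor $v$ and multiply by $v\otimes z\in R_1$. Define $\xi_u(z)\phi=\kappa_z\circ\phi\circ j_u$. This is nonzero for $z\ne0$, so $\xi_u$ is an isomorphism by \eqref{eqn:hom}.

Since $R$ is commutative, $\kappa_z\kappa_y=\kappa_y\kappa_zs_{r-1}$. In case (1), the seminormal formula reads
\[
s_{r-1}j_uj_v=-\tfrac1dj_uj_v+\big(1-\tfrac1d\big)j_vj_u.
\]
Therefore
\[
\xi_v(z)\xi_u(y)\phi=\kappa_y\kappa_z\,\phi\,s_{r-1}j_uj_v=-\tfrac1d\,\xi_v(y)\xi_u(z)\phi+\big(1-\tfrac1d\big)\xi_u(y)\xi_v(z)\phi,
\]
which is \eqref{eqn:R1}. In case (2) the two boxes share a column, so $s_{r-1}$ acts by $-1$. This gives \eqref{eqn:R2}.

An equivariant map $\SS_\mu V\to\SS_\lambda V\otimes R_l$ lifts to $(\SS_\lambda V\otimes R_1)\otimes R_{l-1}$. Pieri's rule and induction on $l$ then show that the $\xi_u$ generate.

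Finally, consider maps from $X(0,\alpha)$ to $X(0,\alpha')$. Relation \eqref{eqn:R1} lets us sort any composite by direction, since $|d|\ge2$. Relation \eqref{eqn:R2} then bounds the dimension of the presented space of morphisms by $\prod_i\binom n{\alpha_i-\alpha'_i}$. By \eqref{eqn:hom}, this is the actual dimension.
\end{proof}

Let $\sigma$ be the flip of two tensor factors. Regard $\xi_u\xi_v$ and $\xi_v\xi_u$ as functions of $y\otimes z$, with $y$ attached to $u$ in both. Then \eqref{eqn:R1} becomes
\begin{equation}\label{eqn:R1short}
(d-1)\,\xi_u\xi_v=\xi_v\xi_u\circ(d+\sigma).
\end{equation}
Composing with $d-\sigma$ shows that the relations for $(u,v)$ and $(v,u)$ are equivalent.

\subsection{Borel--Weil--Bott and staircase complexes}
Fix dual bases $z_\nu$ of $Z$ and $w_\nu$ of $W$. Let $B\subseteq D$ have $k-1$ elements, and let $I\subseteq D\setminus B$ be an interval of consecutive integers. Let $K_{B,I}$ have terms $P_{B\cup\{x\}}\otimes\Lambda^xZ$ for $x\in I$. Its map from term $x+1$ to term $x$ is
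\[
\sum_\nu\xi_x(z_\nu)\otimes(\text{contraction with }w_\nu).
\]
These are truncations of the staircase complexes of Fonarev \cite{Fon} and Donovan--Segal \cite{DS}. We include a proof of the property we need.

\begin{lemma}\label{lem:staircase}
$K_{B,I}$ is a complex. It passes every test $T\subseteq D\setminus B$ for which both elements of $D\setminus(B\cup T)$ lie in $I$.
\end{lemma}

\begin{proof}
Let $\pi\colon\PP(\cS)\to\Gr$ be the bundle of lines $\cL\subseteq\cS$. The Koszul complex of $\cL\subseteq W$ is exact, with terms $\cL^{\otimes x}\otimes\Lambda^xZ$ for $x\in D$. Tensor it with $\SS_\mu(\cS/\cL)$, where $\{\mu_j+k-j\}=B$, and call the result $\cK$.

By the relative Borel--Weil--Bott theorem, term $x$ has no direct images if $x\in B$. Otherwise its only direct image is $P_{B\cup\{x\}}\otimes\Lambda^xZ$, in degree $\#\{y\in B:y<x\}$. This degree is constant on $I$. So, up to shift, the truncation $\cK_I$ pushes forward to a complex $K'$ with the same terms as $K_{B,I}$.

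If $T$ is as stated, the terms of $\pi^*\cE_T\otimes\cK$ outside $I$ have no cohomology. Since $\cK$ is exact, $K'$ passes $T$.

The differentials of $K'$ are $\GL(W)$-equivariant, and $\Lambda^{x+1}Z$ occurs once in $Z\otimes\Lambda^xZ$. They are therefore scalar multiples of the maps of $K_{B,I}$. To see that the scalars are nonzero, take $I=\{x,x+1\}$ and $T=D\setminus(B\cup I)$. Both terms then have nonzero cohomology, so a zero map would fail the test. Rescaling the terms gives $K'\cong K_{B,I}$.
\end{proof}

Let $F$ be a bounded minimal complex whose terms are sums of $P_X$ with $X\in\Omega$. For each interval $\Sigma$ of the poset $\Omega$, the summands indexed by $\Sigma$ form a subquotient complex $F|_\Sigma$, by \eqref{eqn:hom}.

A \newword{line} in $\Omega$ is obtained by letting one coordinate $\alpha_i$ vary, and a \newword{row} by letting $x$ vary. The partitions on a line $\ell$ have $c-1$ holes in common, which form a test $T_\ell$. Each has one further hole $h\in D_i$.

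By Theorem~\ref{thm:bott}, the bundles $\cE_{T_\ell}\otimes P_X$ with $X\in\ell$ have their cohomology in a common degree $q$. Write
\[
\Lambda_\ell=\rH^q(\cE_{T_\ell}\otimes-).
\]
This functor sends $P_X$ to $\Lambda^hZ$, if we ignore the factor $\det W$. The maps $\xi_h$ induce equivariant maps $Z\otimes\Lambda^hZ\to\Lambda^{h+1}Z$, which are nonzero by Lemma~\ref{lem:staircase}. After rescaling along the line, we therefore have
\begin{equation}\label{eqn:wedge}
\Lambda_\ell(\xi_h(z))=z\wedge-.
\end{equation}

\begin{lemma}\label{lem:tests}
Let $F$ be as above.
\begin{enumerate}
\item For a line $\ell$, the complex $F$ passes $T_\ell$ if and only if $\Lambda_\ell(F|_\ell)$ is exact.
\item Let $T$ be the set of common holes of $X(x,\alpha)$ and $X(x',\alpha)$, where $x\ne x'$. Then $F$ passes $T$ if and only if its restriction to the row of $\alpha$ does.
\item $F$ passes all other tests.
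\end{enumerate}
\end{lemma}

\begin{proof}
Only the $X\in\Omega$ disjoint from $T$ contribute cohomology. If there is such an $X$, then $T$ consists of all its holes but one. If the omitted hole lies in $D_i$ with $i\ge1$, the contributing partitions form a line. If it lies in $D_0$, they are two members of one row. All other summands may be discarded from the sub- and quotient complexes without changing the hypercohomology.
\end{proof}

\subsection{Twisted exterior multiplication}
The operators in this subsection are an instance of the fusion construction for Yangians; see \cite{Mol}. We verify everything we use.

Let $Y$ be a vector space of dimension $n$, and let $\mm\colon Y\otimes\Lambda^hY\to\Lambda^{h+1}Y$ be exterior multiplication. On $Y\otimes\Lambda^hY$, define
\[
\Pi_h(y\otimes y_1\wedge\dots\wedge y_h)=\sum_jy_j\otimes y_1\wedge\dots\wedge y_{j-1}\wedge y\wedge y_{j+1}\wedge\dots\wedge y_h.
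\]
This is the action of $\sum e_{ij}\otimes e_{ji}\in\mathfrak{gl}(Y)^{\otimes2}$. It acts by $-h$ on the summand $\Lambda^{h+1}Y$ and by $1$ on its complement. Hence
\[
L_h(u)=h-u-1+\Pi_h
\]
is invertible whenever $0\le u<h$.

For $H\subseteq D$, put
\[
G_H(Y)=\bigotimes_{h\in H}\Lambda^hY.
\]
Suppose $u\in H$ and $u+1\in D\setminus H$. Let $h_1<\dots<h_r$ be the elements of $H$ greater than $u$, and let $H'$ be obtained from $H$ by replacing $u$ with $u+1$. Define
\[
\theta_u=\mm\circ L_{h_1}(u)\cdots L_{h_r}(u)\colon\ Y\otimes G_H(Y)\longrightarrow G_{H'}(Y).
\]
Here $L_h(u)$ acts on $Y$ and the factor indexed by $h$, and $\mm$ multiplies $Y$ into the factor indexed by $u$. We write $\theta_u(y)=\theta_u(y\otimes-)$.

\begin{lemma}\label{lem:theta}
\begin{enumerate}
\item The maps $\theta_u$ satisfy \eqref{eqn:R1} and \eqref{eqn:R2} whenever the composites are defined.
\item Let $I\subseteq D$ be an interval disjoint from $B\subseteq D$. There are isomorphisms
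\[
G_{B\cup\{h\}}(Y)\cong\Lambda^hY\otimes G_B(Y)\qquad(h\in I)
\]
under which $\theta_h(y)=(y\wedge-)\otimes\mathrm{id}$ for $h,h+1\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work with two copies of $Y$. A superscript indicates the copy on which an operator acts, and $\sigma$ exchanges the copies. With $d=v-u$, we claim that
\begin{align}
(d+\sigma)L^1_h(u)L^2_h(v)&=L^2_h(v)L^1_h(u)(d+\sigma),\label{eqn:RLL}\\
\mm^2L^1_v(u)(d+\sigma)&=(d-1)L^1_{v+1}(u)\,\mm^2.\label{eqn:fusion}
\end{align}

The two sides of \eqref{eqn:RLL} differ by $d\big([\Pi^1,\Pi^2]+(\Pi^1-\Pi^2)\sigma\big)$. This equals $d\,[\Pi^1+\sigma,\Pi^2]$, which vanishes because $\Pi^2$ is $\GL(Y)$-equivariant.

For \eqref{eqn:fusion}, the formula for $\Pi$ shows that $\mm^2\Pi^1_v\sigma=-\mm^2\Pi^1_v$. So the left side is
\[
\mm^2(d-1+\Pi^1_v)(d+\sigma)=(d-1)\,\mm^2(d+\sigma+\Pi^1_v).
\]
Equivariance of $\mm$ gives $\mm^2(\sigma+\Pi^1_v)=\Pi^1_{v+1}\mm^2$, and \eqref{eqn:fusion} follows.

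(1) It suffices to prove \eqref{eqn:R1short} for $u<v$. Let $\mathbf L^1$ and $\mathbf L^2$ be the ordered products of the $L^1_h(u)$ and the $L^2_h(v)$, over $h\in H$ with $h>v$. Operators with different superscripts and different $h$ commute. Applying \eqref{eqn:RLL} one factor at a time gives
\[
(d+\sigma)\mathbf L^1\mathbf L^2=\mathbf L^2\mathbf L^1(d+\sigma).
\]
Let $\mathbf M$ be $\mm^1$ composed with the $L^1_h(u)$ for $h\in H$ with $u<h<v$. Then
\[
\theta_u\theta_v=\mathbf M\,L^1_{v+1}(u)\,\mm^2\,\mathbf L^1\mathbf L^2,\qquad
\theta_v\theta_u=\mathbf M\,\mm^2\,L^1_v(u)\,\mathbf L^2\mathbf L^1.
\]
Compose the second expression with $d+\sigma$, move this operator past $\mathbf L^2\mathbf L^1$, and apply \eqref{eqn:fusion}. The result is $(d-1)\theta_u\theta_v$, as required.

For \eqref{eqn:R2}, take $v=u+1$. Then $\theta_{u+1}\theta_u=\mm^2\mm^1\mathbf L^2\mathbf L^1$. Composing with $1+\sigma$ gives $\mm^2\mm^1(1+\sigma)\mathbf L^1\mathbf L^2$, which is zero.

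(2) The factors indexed by elements of $B$ below $I$ are never acted on, so we may omit them. We may then assume that $I$ begins at $0$. Each $\theta_h$ is surjective, since the operators $L$ are invertible. By \eqref{eqn:R2}, the composite $\theta_{h-1}\cdots\theta_0$ factors through a surjection
\[
\Lambda^hY\otimes G_B(Y)\longrightarrow G_{B\cup\{h\}}(Y).
\]
The two sides have the same dimension, so this is an isomorphism. These isomorphisms have the stated compatibility by construction.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:face-precise}}

\subsubsection{From equivariant to multigraded resolutions}
Let $F$ be the minimal resolution of a module whose table $\beta$ lies in $\BS_{k,n}(\Omega)$. By Lemma~\ref{lem:cm}, it passes every test.

First let $T$ be the set of common holes of $X(x,\alpha)$ and $X(x+1,\alpha)$. Only these two partitions contribute cohomology. They do so in the same degree, with dimensions $\binom n{x+1}$ and $\binom nx$ respectively. By minimality, the resulting exact complex has differentials only from the second kind of summand to the first. Hence
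\[
\binom nx\beta_{p+1,X(x+1,\alpha)}=\binom n{x+1}\beta_{p,X(x,\alpha)}\qquad\text{for all }p\in\ZZ.
\]
It follows that $\beta_{p+x,X(x,\alpha)}=\binom nx\beta_{p,X(0,\alpha)}$. Taking $x=s$ shows that $\beta_{p,X(0,\alpha)}=0$ for $p>e$. Thus $\beta=\iota(b)$, where
\[
b_{p,\alpha}=w(\alpha)\,\beta_{p,X(0,\alpha)}.
\]

It remains to realize $b$. Let $F^0$ be the subcomplex of $F$ formed by the summands with $x=0$. By Lemmas~\ref{lem:relations} and \ref{lem:theta}(1), there is a linear functor to graded free $A$-modules given by
\[
P_{X(0,\alpha)}\longmapsto G_{H(\alpha)}(Z)\otimes A(-\alpha),\qquad\xi_u(z)\longmapsto\theta_u(z)\otimes t_i\quad(u\in D_i).
\]
Let $C$ be the image of $F^0$. It is a minimal complex in homological degrees $0,\dots,e$. Its table is $b$, because $\dim G_{H(\alpha)}(Z)=w(\alpha)$.

Let $\ell$ be a line with $x=0$. By Lemma~\ref{lem:theta}(2) and \eqref{eqn:wedge}, the complex $C|_\ell$ is a direct sum of copies of $\Lambda_\ell(F|_\ell)$. This is exact by Lemma~\ref{lem:tests}(1). By Lemma~\ref{lem:lines}, $C$ resolves a finite length module, so $b\in\MG(m)$.

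\subsubsection{From multigraded to equivariant resolutions}
For $X\in\Omega$, put
\[
\widehat P_X=P_X\otimes G_X(W)^*.
\]
If $X'\in\Omega$ is obtained from $X$ by adding a box in position $u$, define
\[
\tau_u=\sum_\nu\xi_u(z_\nu)\otimes\theta_u(w_\nu)^*\colon\ \widehat P_{X'}\longrightarrow\widehat P_X.
\]
These maps have three properties.

\emph{(a) Every square commutes.} For linear maps $\phi$ on $Z\otimes Z$ and $\psi$ on $W\otimes W$, write
\[
\langle\phi,\psi\rangle=\sum_{\nu,\nu'}\phi(z_\nu\otimes z_{\nu'})\otimes\psi(w_\nu\otimes w_{\nu'})^*.
\]
The flip $\sigma$ is self-adjoint for this pairing. Transposition reverses composition, so
\[
\tau_u\tau_v=\langle\xi_u\xi_v,\theta_v\theta_u\rangle,\qquad\tau_v\tau_u=\langle\xi_v\xi_u,\theta_u\theta_v\rangle.
\]
Using \eqref{eqn:R1short} first for $\xi$ and then for $\theta$, we find
\[
(d-1)\tau_u\tau_v=\langle\xi_v\xi_u(d+\sigma),\theta_v\theta_u\rangle=\langle\xi_v\xi_u,\theta_v\theta_u(d+\sigma)\rangle=(d-1)\tau_v\tau_u.
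\]
Since $|d|\ge2$, the square commutes.

\emph{(b) Each row is a sum of staircase complexes.} Let $K_\alpha$ denote the sequence of maps between the $\widehat P_{X(x,\alpha)}$, with term $x$ in homological degree $x$. Put $B=X(0,\alpha)\setminus\{0\}$. Lemma~\ref{lem:theta}(2) gives
\[
K_\alpha\cong K_{B,D_0}\otimes G_B(W)^*.
\]
By Lemma~\ref{lem:staircase}, $K_\alpha$ is a complex, and it passes the tests of Lemma~\ref{lem:tests}(2) that belong to its row.

\emph{(c) Along a line $\ell$, each $\Lambda_\ell(\tau_u)$ is an isomorphism.} By Lemma~\ref{lem:theta}(2), the map $\tau_u$ is a direct sum of copies of a two-term complex $K_{B,\{u,u+1\}}$. This complex passes $T_\ell$ by Lemma~\ref{lem:staircase}.

Now let $C$ be the minimal resolution of a nonzero module with table $b\in\MG(m)$. By (a) and (b), the maps $\tau$ give chain maps $K_\alpha\to K_{\alpha'}$ for $\alpha\ge\alpha'$, compatible with composition. In $C$, replace each $A(-\alpha)$ by $K_\alpha$, and replace each monomial $t^{\alpha-\alpha'}$ by the corresponding chain map. Let $F$ be the total complex. It is minimal and lies in homological degrees $0,\dots,e+s=c$. Since
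\[
\dim G_{X(x,\alpha)}(W)=\binom nx\frac1{w(\alpha)}\prod_{y\in D\setminus D_0}\binom ny,
\]
the table of $F$ is a positive multiple of $\iota(b)$.

We check the tests using Lemma~\ref{lem:tests}. By (c), each $\Lambda_\ell(F|_\ell)$ is a direct sum of shifted copies of the corresponding $C|_\ell$. It is exact by Lemma~\ref{lem:lines}. Since $C$ is minimal, the restriction of $F$ to a row is a direct sum of shifts of $K_\alpha$, so it passes its tests by (b).

Thus $F$ passes every test. Lemma~\ref{lem:cm} gives $\iota(b)\in\BS_{k,n}(\Omega)$, which completes the proof. \qed

\subsection{What remains of duality}
Our counterexample lies in the closure of the cone, so it leaves room for a weaker statement. By Theorem~\ref{thm:universal}(1), that statement would in general require infinitely many inequalities even on a fixed finite set of partitions.

\begin{question}
Let $\Omega$ be a finite set of partitions. Does every nonnegative table supported on $\Omega$, in homological degrees $0,\dots,c$, that pairs nonnegatively with all sheaves lie in $\overline{\BS_{k,n}(\Omega)}$?
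\end{question}

For $n\le k+2$, Theorem~\ref{thm:face-precise} reaches only multigraded modules in at most three variables, while Proposition~\ref{prop:conf} needs four. For small $k$, it reaches only small ranges of degrees. In particular, duality may still hold for $2\times3$ matrices.

\end{document}
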